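\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global stability]{A short proof of the global
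stability of discretized Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinchich proved that, in every dimension, being a discretized Anosov flow
is a $C^1$ open and closed condition on partially hyperbolic diffeomorphisms
with one-dimensional center. We give a short self-contained proof, which also
yields leaf conjugacy along connected components. Instead of continuing a
foliation, we continue all the curves tangent to the center. The orbits of
the flow are recognized among them by the slow growth of their iterates, and
their continuations cannot meet, because otherwise one could splice two of
them into a third. The proof uses no invariant manifold theory, dynamical
coherence or plaque expansivity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. Partial hyperbolicity of a $C^1$
diffeomorphism $f$ of $M$ means that $Df$ preserves a continuous splitting
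\[
TM=E^s\oplus E^c\oplus E^u,
\]
contracts $E^s$, expands $E^u$, and acts on $E^c$ at intermediate rates
(Section~\ref{s:prelim} has the inequalities). We write $\PH_{c=1}(M)$ for the
space of these diffeomorphisms with $\dim E^c=1$, with the $C^1$ topology.

\subsection{Discretized Anosov flows}

The following class is modeled on time one maps of Anosov flows. We use the
formulation of \cite{Mar}, in which no hyperbolicity is asked of the flow.

\begin{definition}\label{d:daf}
Let $\varphi_t$ be a continuous flow on $M$ whose generator
$X=\partial_t\varphi_t|_{t=0}$ exists, is continuous and has no zeros. A map
$f\in\PH_{c=1}(M)$ is a \emph{discretized Anosov flow}, with flow $\varphi_t$,
if $f(x)=\varphi_{\tau(x)}(x)$ for some continuous $\tau:M\to\R$ and all
$x\in M$. We then write $f=\varphi_\tau$.
\end{definition}

\subsection{\texorpdfstring{$C^1$}{C1}-openness and closedness}

Our purpose is to give a simpler proof of the main theorem of \cite{Mar} and
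of its corollary.

\begin{mainthm}[Martinchich]\label{t:A}
Inside $\PH_{c=1}(M)$, the discretized Anosov flows form a set which is both
open and closed.
\end{mainthm}

\begin{cor}[Martinchich]\label{c:leaf}
If $f=\varphi_\tau$ and $g=\psi_\sigma$ are discretized Anosov flows in one
connected component of $\PH_{c=1}(M)$, then some homeomorphism of $M$ carries
the orbits of $\varphi_t$ onto the orbits of $\psi_t$. In particular, $f$ and
$g$ are leaf conjugate.
\end{cor}

Near the time one map of an Anosov flow, openness goes back to Hirsch, Pugh
and Shub \cite{HPS}. In dimension three, Theorem~\ref{t:A} can essentially be
extracted from the work of Barthelm\'e, Fenley and Potrie \cite{BFP}, as is
explained in \cite{Mar}.

The proof in \cite{Mar} has two parts. First, the center leaves of $f$ are
continued to a nearby map $g$ by graph transforms, in a neighborhood of
uniform size. Second, the continued leaves are shown to be disjoint by proving
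plaque expansivity with a uniform constant. The second part rests on dynamical
coherence and on a description of the center-stable and center-unstable
leaves. Uniformity is needed for closedness: along a convergent sequence of
maps $\varphi_\tau$ one has no a priori upper bound for $\tau$ and no common
modulus of continuity for the flows.

\subsection{Splicing center curves}

We work with all complete curves tangent to $E^c$. They may branch, and we
take advantage of this: two of them which meet can be spliced into a third.
There are three steps.

\begin{enumerate}[(1)]
\item If $f=\varphi_\tau$, then a center curve whose compact arcs grow at most
linearly under iteration is an orbit of $\varphi_t$
(Proposition~\ref{p:slow}). This is a statement about a single map, so no
uniformity is involved.
\item If $f$ and $g$ are both near a given $f_0$, then their center curves are
in natural bijection (Theorem~\ref{t:cont}). This takes one fixed point
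argument and one cone estimate.
\item Suppose that the continuations of two orbits meet, and splice them. The
corresponding center curve of $f$ grows at most linearly, so it is an orbit.
But $g$ translates the continuation of an orbit along itself, so such a curve
is determined by either of its halves. Hence the two orbits were the same
(Section~\ref{s:global}).
\end{enumerate}

Steps (1) and (3) replace the whole second part of the original proof. The
flow of $g$ then appears directly as a conjugate of $\varphi_t$. The other
theorems of \cite{Mar} are neither used nor reproved.

Several ingredients have antecedents. The statement in (2) is a variant of the
persistence of immersed leaves in \cite{HPS}, whose uniform version is in
\cite[Section~4]{BFP} and \cite[Section~4]{Mar}; the latter also continues
curves back and forth, to study unique integrability. Our proof of (2) borrows
from Kryzhevich and Tikhomirov \cite{KT} the use of the Schauder--Tychonoff
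theorem for shadowing with center jumps (see also \cite{HZ}). For curves whose
iterates have bounded length, (1) follows from \cite[Section~3]{Mar} by way of
dynamical coherence. We use instead the familiar subdivision which shows that
such curves carry no entropy, as in \cite{DFPV}. The two elementary lemmas of
Section~\ref{ss:first} are known from \cite[Appendix~G]{BFFP} and \cite{Mar},
and for the second we follow the argument of \cite[Section~5]{Mar}. A related
criterion for center leaves not to merge, in dimension three, is
\cite[Proposition~4.2]{EMP}. We do not know of an earlier use of the splicing
argument (3).

\section{Preliminaries}\label{s:prelim}

\noindent\textbf{Partial hyperbolicity.}
The bundles $E^s$ and $E^u$ are nontrivial, and for some $\ell\geq1$ all unit
vectors $v^s,v^c,v^u$ of the three bundles at a common point satisfy
\[
\|Df^\ell v^s\|<\min\{\tfrac12,\|Df^\ell v^c\|\},\qquad
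\max\{2,\|Df^\ell v^c\|\}<\|Df^\ell v^u\|.
\]
Fix $f_0\in\PH_{c=1}(M)$. From now on $E^s,E^c,E^u$ denote its bundles. We
quote two facts from dynamics.
\begin{itemize}
\item Every $g$ that is $C^1$ close to $f_0$ has a partially hyperbolic
splitting $E^s_g\oplus E^c_g\oplus E^u_g$, which is continuous in $g$ and in
the point, and is the given one for $g=f_0$ \cite[Appendix~B]{BDV}.
\item There are a smooth Riemannian metric and $\mu>1$ such that, for unit
vectors as above,
\begin{equation}\label{e:adapted}
\mu^2\|Df_0v^s\|\leq\min\{1,\|Df_0v^c\|\},\qquad
\mu^2\max\{1,\|Df_0v^c\|\}\leq\|Df_0v^u\|
\end{equation}
\cite{Gou}. We use this metric throughout.
\end{itemize}
From topology we use invariance of domain, and the Schauder--Tychonoff theorem
in the following form: a continuous self-map of a countable product of closed
Euclidean balls has a fixed point.

We assume that $E^c$ has an orientation preserved by $Df_0$. Nothing is lost:
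otherwise the center bundles of nearby maps have no invariant orientation
either, and Lemma~\ref{l:center} below, which does not use this assumption,
shows that none of these maps is a discretized Anosov flow. Let $X_g$ be the
positive unit vector field of $E^c_g$, and put $e=X_{f_0}$. We write tangent
vectors as $v=v^s+v^ce+v^u$ and set
\[
|v|=\max\{\|v^s\|,|v^c|,\|v^u\|\}.
\]
A nonzero vector is \emph{unstable} if $|v|=\|v^u\|$, and \emph{stable} if
$|v|=\|v^s\|$.

\medskip
\noindent\textbf{Constants.}
The symbol $O(a)$ stands for a number or a vector of size at most $Ca$, where
$C$ depends only on $f_0$ and the metric. We choose positive numbers
\[
1\gg\theta\gg r\gg\eps\gg\delta
\]
and finally a $C^1$ neighborhood $\U$ of $f_0$, in this order, each
sufficiently small in terms of $f_0$ and of the earlier choices. Thus
$O(\delta)<\eps$ and $O(\eps)<r/2$ in each of the finitely many estimates
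below. For $f,g\in\U$ we require $\|Dg^{\pm1}\|=O(1)$ and
$d(f(x),g(x))\leq\theta\delta$ for all $x$.

\medskip
\noindent\textbf{Local coordinates.}
After choosing $\theta$ and before choosing $r$, take a smooth $1$-form
$\omega$ with $|\omega(v)-v^c|\leq\theta|v|$ for all $v$. For nearby points
$x,y$, let $c(x,y)$ be the integral of $\omega$ along the shortest geodesic
from $x$ to $y$. The function $c$ is smooth and
\[
c(x,y)=-c(y,x).
\]
Define $\chi_x:B_r(x)\to T_xM$ by
\[
\chi_x(y)=v^s+c(x,y)\,e+v^u,\qquad\text{where }v=\exp_x^{-1}(y).
\]
A \emph{model map} is a linear isomorphism $A:T_xM\to T_{x'}M$ which respects
the splitting, satisfies \eqref{e:adapted} in place of $Df_0$, and has
$\|A^{\pm1}\|=O(1)$.

\begin{lemma}\label{l:charts}
The following hold for $x,x'\in M$ and $g\in\U$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\chi_x$ is a chart, bi-Lipschitz with constants $O(1)$, and
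its image contains $\{|v|\leq\eps\}$.
\item\label{P2} On $B_r(x)$ we have $D\chi_x(X_g)=e+O(\theta)$, and the spaces
$D\chi_x(E^s_g)$, $D\chi_x(E^u_g)$ are $O(\theta)$-close to $E^s(x)$, $E^u(x)$.
\item\label{P3} If $V=B_r(x)\cap g^{-1}(B_r(x'))$ is nonempty, there is a model
map $A$ such that, for all $y,z\in V$ and $v=\chi_x(z)-\chi_x(y)$,
\[
\chi_{x'}(gz)-\chi_{x'}(gy)=Av+O(\theta|v|).
\]
\item\label{P4} Let $v'=Av+O(\theta|v|)$ with $A$ a model map. If $v$ is
unstable, then so is $v'$, and $|v'|\geq\mu|v|$. If $v'$ is stable, then so is
$v$, and $|v|\geq\mu|v'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\chi_x\circ\exp_x$ is $\Id+O(\theta)$ at the origin. By
compactness this remains true on the ball of radius $r$, for all $x$. This
gives \ref{P1}, and allows us to replace $\chi_x$ by $\exp_x^{-1}$ in \ref{P2}
and \ref{P3}. Then \ref{P2} is the continuity of the splitting.

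In \ref{P3} we have $d(f_0(x),x')=O(r)$. Hence parallel transport from
$f_0(x)$ to $x'$ is $\theta$-close to a linear map $J$ taking each summand
isometrically onto the corresponding one. Put $A=J\circ Df_0(x)$. For small
$r$ and $\U$, the derivative of $\exp_{x'}^{-1}\circ g\circ\exp_x$ is
$A+O(\theta)$ on the ball of radius $r$, and the mean value inequality applies.

For \ref{P4}, let $v$ be unstable and put $a=\max\{1,\|Ae\|\}$. The component
of $v'$ in $E^u$ has size at least $(\mu^2a-O(\theta))|v|$, and the other two
have size at most $(a+O(\theta))|v|$. The second assertion follows in the same
way from $v=A^{-1}v'+O(\theta|v'|)$.
\end{proof}

\noindent\textbf{Center curves.}
For $f\in\U$, let $\Cc_f$ be the space of all $C^1$ curves $\beta:\R\to M$
with $\dot\beta=X_f\circ\beta$, with the topology of locally uniform
convergence. By \ref{P2}, if $\beta([s,t])\subset B_r(x)$, then
\begin{equation}\label{e:line}
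\chi_x(\beta(t))-\chi_x(\beta(s))=(t-s)e+O(\theta|t-s|).
\end{equation}
The shift flow $S_t\beta=\beta(t+\cdot)$ acts on $\Cc_f$. So does the
homeomorphism $f_*$ defined by
\[
f\circ\beta=(f_*\beta)\circ F_\beta,\qquad
F_\beta(t)=\int_0^t\|Df\,\dot\beta(s)\|\,ds.
\]
The maps $F_\beta^{\pm1}$ are increasing and $O(1)$-Lipschitz, and
$f_*S_t\beta=S_{F_\beta(t)}f_*\beta$. Curves need not be injective; arcs are
always parametrized, and their lengths are counted with multiplicity.

\begin{remark}\label{r:reparam}
Suppose that $\gamma_1=\gamma_2\circ m$, where $\gamma_1,\gamma_2$ are $C^1$
curves with nowhere vanishing velocity and $m$ is continuous. Then $m$ is
$C^1$ and $\dot m$ has no zeros, because $\gamma_2$ has local $C^1$ left
inverses.
\end{remark}

\section{Discretized Anosov flows}

\subsection{First properties}\label{ss:first}

Given $f=\varphi_\tau$, put $\gamma_x(t)=\varphi_t(x)$ and
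$\Phi_x(t)=t+\tau(\varphi_tx)$, so that $f\circ\gamma_x=\gamma_x\circ\Phi_x$.

\begin{lemma}\label{l:center}
For every discretized Anosov flow $f=\varphi_\tau$, each $\Phi_x$ is an
increasing diffeomorphism of $\R$. The generator $X$ spans $E^c_f$, and $Df$
preserves the orientation given by $X$.
\end{lemma}

\begin{proof}
By Remark~\ref{r:reparam}, $\Phi_x$ is $C^1$ without critical points. Since
$\Phi_x-\Id$ is bounded, it is an increasing diffeomorphism. Thus $Df\,X$ is a
positive multiple of $X\circ f$.

Suppose that $X$ has a nonzero component in $E^u_f$ somewhere, hence on an
open set. This set contains a point $x$ with $\tau(x)\neq0$, since $f$ is not
the identity on any open set. The forward iterates of the arc of $\gamma_x$
between $0$ and $\Phi_x(0)$ then have unbounded length. But the $n$-th iterate
is the arc between $\Phi_x^n(0)$ and $\Phi_x^{n+1}(0)$, whose length is at
most $\max|\tau|\max\|X\|$. This is a contradiction. Backward iterates exclude
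a component in $E^s_f$.
\end{proof}

We may therefore assume that $X=X_f$. Indeed, we can change time by the arc
length $s(x,t)=\int_0^t\|X(\varphi_ax)\|\,da$, which replaces $\tau(x)$ by
$s(x,\tau(x))$, and then reverse time if necessary.

\begin{lemma}\label{l:tau}
If $f=\varphi_\tau\in\U$ and $X=X_f$, then $|\tau|\geq\eps$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $|\tau(x)|<\eps$. Take $v\in E^u(x)$ with $|v|=\eps$. The points
$z$ of the path $\chi_x^{-1}(sv)$, $0\leq s\leq1$, satisfy $d(z,fz)=O(\eps)$.
As long as $|\tau(z)|\leq r/2$, \eqref{e:line} gives
\[
\chi_x(fz)=\chi_x(z)+\tau(z)e+O(\theta|\tau(z)|),
\]
and so $\tau(z)=O(\eps)$. By continuity, both conclusions hold along the whole
path. For its endpoint $y$, the component of $\chi_x(fy)-\chi_x(fx)$ in $E^u$
is therefore $v+O(\theta\eps)$. By \ref{P3} and \ref{P4} this component has
size at least $\mu\eps$, a contradiction.
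\end{proof}

Thus $\tau$ has constant sign. Reversing the orientation of $E^c$, together
with $\omega$ and the time of the flow, does not affect our constants. So,
when dealing with a given $f=\varphi_\tau\in\U$, we can and will assume that
\begin{equation}\label{e:normal}
X=X_f\quad\text{and}\quad\tau\geq\eps.
\end{equation}
In particular $\gamma_x\in\Cc_f$ and $f_*\gamma_x=\gamma_{f(x)}$.

\subsection{Slow center curves are orbits}

Call $\beta\in\Cc_f$ \emph{slow} if for every compact interval $I$ there is
$K$ such that $\length(f^n\circ\beta|_I)\leq K(|n|+1)$ for all $n\in\Z$.

\begin{prop}\label{p:slow}
If $f=\varphi_\tau\in\U$, then every slow curve $\beta\in\Cc_f$ equals
$\gamma_{\beta(0)}$.
\end{prop}

\begin{proof}
Let $d(x,y)=O(\eps)$. By \eqref{e:line} there is exactly one $t$ with
$|t|\leq r/2$ and $c(x,\varphi_ty)=0$. It depends continuously on $y$, and
$t=O(|c(x,y)|)$. Put
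\[
\pi_x(y)=\varphi_t(y),\qquad [x,y]=\chi_x(\pi_xy)\in E^s(x)\oplus E^u(x).
\]
Neither changes when $y$ is moved along the flow for a time $O(\eps)$. For
some model map $A$ we have
\begin{equation}\label{e:bracket}
[fx,fy]=A[x,y]+O\big(\theta\,|[x,y]|\big).
\end{equation}
Indeed, we may replace $y$ by $\pi_x(y)$. Then \ref{P3} gives this formula for
$\chi_{fx}(fy)$. In particular $c(fx,fy)=O(\theta\,|[x,y]|)$, so that
$\pi_{fx}$ moves $fy$ by no more than the error term.

Let $T=\max\tau$. Choose $\eta>0$, depending on $f$, such that
$d(x,y)\leq\eta$ and $|t|\leq T$ imply $d(\varphi_tx,\varphi_ty)\leq\eps$ and
$|\tau(\varphi_tx)-\tau(\varphi_ty)|\leq\eps$.

\begin{claim}\label{cl:exp}
If $d(f^jx,f^jy)\leq\eta$ for all $|j|\leq n$, then
$[\varphi_tx,\varphi_ty]=O(\mu^{-n})$ for all $|t|\leq\eps$.
\end{claim}

To see this, put $t_j=\Phi_x^j(t)-\Phi_x^j(0)$. Since
$\Phi_x^{-1}(0)\leq t\leq\Phi_x(0)$ and $\Phi_x$ is increasing, $|t_j|\leq T$.
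For $|j|\leq n$ the points $p_j=\varphi_{t_j}(f^jx)$ and
$q_j=\varphi_{t_j}(f^jy)$ are thus within $\eps$ of each other. Moreover
$f(p_j)=p_{j+1}$ and $f(q_j)=\varphi_{a_j}(q_{j+1})$, where
\[
|a_j|=|\tau(q_j)-\tau(p_j)+\tau(f^jx)-\tau(f^jy)|\leq2\eps.
\]
So the vectors $v_j=[p_j,q_j]$ satisfy $v_{j+1}=[fp_j,fq_j]$. If $v_0\neq0$,
it is stable or unstable. Now \eqref{e:bracket} and \ref{P4} give
$\mu^n|v_0|\leq\max\{|v_{-n}|,|v_n|\}=O(\eps)$, which proves the claim.

Let $o=\beta(0)$ and $|s|\leq\delta$. We cut the arc of $\beta$ between $0$
and $s$ into pieces whose images under $f^j$ have length at most $\eta$ for
all $|j|\leq n$. Each $j$ calls for at most $K(n+1)/\eta$ cuts, so the number
$N_n$ of pieces grows at most quadratically in $n$.

Let $x,y$ be the endpoints of a piece, and write $p=\pi_o(x)=\varphi_t(x)$,
where $t=O(\delta)$. By the claim, $q=\pi_p(\varphi_ty)$ is at distance
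$O(\mu^{-n})$ from $p$. Since $c(o,p)=0$, we get $c(o,q)=O(\mu^{-n})$, so
$\pi_o(y)=\pi_o(q)$ is at distance $O(\mu^{-n})$ from $q$. Thus
$d(\pi_ox,\pi_oy)=O(\mu^{-n})$. Summing over the pieces,
\[
d\big(o,\pi_o(\beta(s))\big)=O(N_n\mu^{-n})\longrightarrow0.
\]
Hence $\beta(s)=\gamma_o(m(s))$ for $|s|\leq\delta$, with $m$ continuous and
$m(0)=0$. Both curves have velocity $X_f$, so $m(s)=s$ by
Remark~\ref{r:reparam}. Applying this to every shift of $\beta$ gives
$\beta=\gamma_o$.
\end{proof}

\begin{cor}\label{c:unique}
If $f=\varphi_\tau=\psi_\sigma$ as in Definition~\ref{d:daf}, then $\varphi_t$
and $\psi_t$ have the same orbits.
\end{cor}

\begin{proof}
Take $f_0=f$ and let both flows have generator $X_f$. By Lemma~\ref{l:tau}, a
compact arc of a $\psi_t$-orbit is covered by finitely many arcs running from
a point $x$ to $\psi_{\sigma(x)}(x)$. All their iterates have length at most
$\max|\sigma|$. So the orbits of $\psi_t$ are slow.
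\end{proof}

\section{Continuation of center curves}

\subsection{Statement}

In this section $f$ and $g$ are arbitrary elements of $\U$.

\begin{thm}\label{t:cont}
There are continuous maps $h:\Cc_f\to M$, $\kappa:\Cc_f\to[\frac12,2]$ and
$\rho:\Cc_f\to[-\delta,\delta]$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{i:equiv} $g(h(\beta))=h(S_{\rho(\beta)}f_*\beta)$.
\item\label{i:tangent} The curve $\widehat\beta(t)=h(S_t\beta)$ is $C^1$, with
velocity $\kappa(S_t\beta)\,X_g(\widehat\beta(t))$.
\item\label{i:bij} Let $H\beta\in\Cc_g$ be the parametrization of
$\widehat\beta$ by arc length measured from $t=0$. Then $H:\Cc_f\to\Cc_g$ is a
bijection.
\end{enumerate}
\end{thm}

Applied to $S_t\beta$, item \ref{i:equiv} reads
\begin{equation}\label{e:m}
g\circ\widehat\beta=\widehat{f_*\beta}\circ m_\beta,\qquad
m_\beta(t)=F_\beta(t)+\rho(S_t\beta).
\end{equation}
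By \ref{i:tangent} and Remark~\ref{r:reparam}, $m_\beta$ is an increasing
diffeomorphism of $\R$.

\subsection{Points that follow a center curve}

An \emph{$a$-chain from $\beta$} is a sequence $(\beta_n)_{n\in\Z}$ in $\Cc_f$
with
\[
\beta_0=\beta,\qquad \beta_{n+1}=S_{t_n}f_*\beta_n,\qquad |t_n|\leq a.
\]
It is determined by $\beta$ and the \emph{jumps} $t_n$. We write
$x_n=\beta_n(0)$. A point $y$ \emph{follows} $\beta$ if some $\eps$-chain from
$\beta$ satisfies $d(x_n,g^ny)\leq\eps$ for all $n\in\Z$.

\begin{lemma}\label{l:exist}
For every $\beta\in\Cc_f$ there are a point $y$ and a $\delta$-chain from
$\beta$ such that $c(x_n,g^ny)=0$ and $d(x_n,g^ny)=O(\delta)$ for all
$n\in\Z$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of sequences $(t_n,v_n)_{n\in\Z}$ in which the $t_n$
are the jumps of a $\delta$-chain from $\beta$, and
$v_n\in E^s(x_n)\oplus E^u(x_n)$ satisfies $|v_n|\leq\delta$. Each $x_n$ is a
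continuous function of finitely many jumps, which range over a cube. Over this
cube, choose continuous orthonormal frames of $E^s(x_n)$ and $E^u(x_n)$. They
identify $\Omega$ with a countable product of closed balls.

Given an element of $\Omega$, put $y_n=\chi_{x_n}^{-1}(v_n)$. Since
$f(x_n)=\beta_{n+1}(-t_n)$ and $d(fx_n,gx_n)\leq\theta\delta$, we have
$\chi_{x_{n+1}}(gx_n)=-t_ne+O(\theta\delta)$. So \ref{P3} gives model maps
$A_n$ with
\begin{align*}
p_n&:=\chi_{x_{n+1}}(gy_n)=A_nv_n-t_ne+O(\theta\delta),\\
q_n&:=\chi_{x_n}(g^{-1}y_{n+1})=A_n^{-1}(v_{n+1}+t_ne)+O(\theta\delta).
\end{align*}
Define
\[
\tilde t_n=t_n+p_n^c,\qquad \tilde v_n=p_{n-1}^s+q_n^u.
\]
Then $|\tilde t_n|=O(\theta\delta)\leq\delta$ and
$|\tilde v_n|\leq(\mu^{-2}+O(\theta))\delta\leq\delta$. The numbers
$\tilde t_n$, and the coordinates of the $\tilde v_n$ in the frames attached
to the original jumps, define a continuous self-map of the product of balls.
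Consider a fixed point.

At this point $p_n^c=0$, $p_n^s=v_{n+1}^s$ and $q_n^u=v_n^u$. Thus
$w'=v_{n+1}-p_n$ lies in $E^u$, whereas $w=q_n-v_n$ has no component in $E^u$.
By \ref{P3} applied to $y_n$ and $g^{-1}y_{n+1}$, we have
$w'=A_nw+O(\theta|w|)$. Taking components in $E^u$ gives
$|w'|=O(\theta|w|)=O(\theta|w'|)$, so $w'=0$. Hence $y_{n+1}=g(y_n)$ for all
$n$, and we take $y=y_0$.
\end{proof}

\begin{lemma}\label{l:cone}
Let $y$ follow $\beta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:uniq} If $y'$ follows $\beta$ and
$c(\beta(0),y')=c(\beta(0),y)$, then $y'=y$.
\item\label{i:dir} If points $y_j\neq y$ follow $\beta$ and tend to $y$, then
every limit $w$ of the unit vectors $\exp_y^{-1}(y_j)/d(y,y_j)$ lies in
$E^c_g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chain $(\beta_n)$ for $y$, with jumps $t_n$. Let $y'\neq y$ follow
$\beta$ through a chain with jumps $t_n'$. This second chain is
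$(S_{a_n}\beta_n)$, where $a_0=0$ and $a_{n+1}=F_{\beta_n}(a_n)+t_n'-t_n$. In
particular $a_{n\pm1}=O(|a_n|+\eps)$. Whenever $|a_n|\leq r/2$,
\eqref{e:line} gives
\begin{equation}\label{e:chord}
v_n:=\chi_{x_n}(g^ny')-\chi_{x_n}(g^ny)=a_ne+O(\theta|a_n|+\eps).
\end{equation}
If in addition $v_n$ is unstable or $d(g^ny,g^ny')\leq2\eps$, then
\eqref{e:chord} forces $|a_n|\leq C\eps$ for a fixed $C=O(1)$. This in turn
ensures $|a_{n+1}|\leq r/2$.

We deduce the following:
\begin{itemize}
\item[$(*)$] if $N\geq0$ and $d(g^ny,g^ny')\leq2\eps$ for $0\leq n\leq N$,
then $v_N$ is not unstable.
\end{itemize}
Otherwise the preceding remarks, \ref{P3} and \ref{P4} show by induction that
$|a_n|\leq C\eps$ for all $n\geq0$, and that $v_n$ is unstable with
$|v_n|\geq\mu^{n-N}|v_N|$ for all $n\geq N$. This contradicts \eqref{e:chord}.
In the same way, if the two orbits are $2\eps$-close for $-N\leq n\leq0$, then
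$v_{-N}$ is not stable.

For $N=0$ the hypothesis is automatic. So $v_0$ is neither stable nor
unstable, and $v_0^c\neq0$. This proves \ref{i:uniq}.

In \ref{i:dir}, suppose that $w$ has a nonzero component in $E^u_g$. Then the
angle between $Dg^Nw$ and $E^u_g$ tends to zero. By \ref{P2} we can fix $N$
such that the component of $D\chi_{x_N}Dg^Nw$ in $E^u$ is strictly the
largest. Then $y'=y_j$ violates $(*)$ for a suitable large $j$. Backward
iterates exclude a component in $E^s_g$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cont}}

By Lemmas~\ref{l:exist} and \ref{l:cone}\ref{i:uniq}, exactly one point $y$
follows $\beta$ and satisfies $c(\beta(0),y)=0$. Call it $h(\beta)$. These two
conditions are closed in $(\beta,y)$, because the jumps range over the compact
space $[-\eps,\eps]^\Z$. So $h$ has closed graph, and it is continuous because
$M$ is compact.

\smallskip
\noindent\emph{Item \ref{i:equiv}.}
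Take the chain of Lemma~\ref{l:exist} and let $\rho(\beta)=t_0$. Shifting its
indices shows that $g(h(\beta))=h(\beta_1)$, as required. By \eqref{e:line},
$\rho(\beta)$ is the only zero in $[-\delta,\delta]$ of
$t\mapsto c\big(g(h(\beta)),(f_*\beta)(t)\big)$. Hence $\rho$ is well defined
and continuous.

\smallskip
\noindent\emph{Item \ref{i:tangent}.}
It suffices to differentiate at $t=0$. Put $x=\beta(0)$ and $y=h(\beta)$. For
$|t|\leq\delta$, take the chain from $S_t\beta$ given by Lemma~\ref{l:exist}
and replace its term of index $0$ by $\beta$. The new jumps are $O(\delta)$,
so $\widehat\beta(t)$ follows $\beta$. By Lemma~\ref{l:cone}\ref{i:dir} and the
continuity of $h$,
\[
\exp_y^{-1}\widehat\beta(t)=b(t)X_g(y)+o(|b(t)|),
\]
where $b(t)\to0$ as $t\to0$. Let $\partial c$ denote the derivative of $c$ in
its second variable. Expanding $c(\beta(t),\widehat\beta(t))=0$ and using the
antisymmetry of $c$, we get
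\[
b(t)\,\partial c(x,y)X_g(y)-t\,\partial c(y,x)X_f(x)=o(|t|+|b(t)|).
\]
By \ref{P2}, both coefficients are $1+O(\theta)$. Therefore $b(t)/t$ tends to
\[
\kappa(\beta)=\frac{\partial c(y,x)X_f(x)}{\partial c(x,y)X_g(y)}
\in[\tfrac12,2],
\]
which is continuous in $\beta$.

\smallskip
\noindent\emph{Item \ref{i:bij}.}
Let $h'$ and $H'$ be the maps obtained by exchanging $f$ and $g$. Put
$\alpha_n=H(f_*^n\beta)$. By \eqref{e:m}, $g_*\alpha_n$ is a shift of
$\alpha_{n+1}$ by at most $2\delta$, so $(\alpha_n)$ is an $\eps$-chain for
$g$. Also $d(\alpha_n(0),f^n(\beta(0)))=O(\delta)$, and
$c(\alpha_0(0),\beta(0))=0$ by antisymmetry. Hence $h'(H\beta)=\beta(0)$.

Apply this to $S_t\beta$. We have $HS_t\beta=S_{s(t)}H\beta$, where $s(t)$ is
the arc length along $\widehat\beta$, and so $h'(S_{s(t)}H\beta)=\beta(t)$ for
all $t$. This says that $H'H\beta=\beta$. By symmetry $HH'$ is the identity as
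well. \qed

\section{Global stability: Proof of Theorem~\ref{t:A}}\label{s:global}

Both results of the introduction come from the next statement.

\begin{prop}\label{p:local}
Let $f=\varphi_\tau\in\U$ satisfy \eqref{e:normal}. Then every $g\in\U$ is a
discretized Anosov flow, with a flow topologically conjugate to $\varphi_t$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:A} and Corollary~\ref{c:leaf}]
By the proposition, every $f_0\in\PH_{c=1}(M)$ has a neighborhood in which
either all maps are discretized Anosov flows or none is. This is
Theorem~\ref{t:A}. By Corollary~\ref{c:unique}, the orbits of the flow depend
only on the diffeomorphism. The conclusion of Corollary~\ref{c:leaf} therefore
defines an equivalence relation among discretized Anosov flows. Its classes
are open by the proposition, so they are unions of connected components.
\end{proof}

Fix $f$ and $g$ as in Proposition~\ref{p:local}, apply Theorem~\ref{t:cont},
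and write
\[
h(x)=h(\gamma_x),\qquad \alpha_x=H\gamma_x,\qquad
\sigma(x)=\tau(x)+\rho(\gamma_x)\geq\eps/2.
\]
Then $h:M\to M$ and $\sigma$ are continuous, $\alpha_x(0)=h(x)$, and
\begin{equation}\label{e:conj}
g(h(x))=h(\varphi_{\sigma(x)}(x)).
\end{equation}
Thus $g$ moves $\widehat{\gamma_x}$ along itself, by the increasing
diffeomorphism $t\mapsto t+\sigma(\varphi_tx)$. Passing to arc length and
setting $R=2\max\sigma$, we obtain increasing diffeomorphisms $\Gamma_x$ of
$\R$ with
\begin{equation}\label{e:slide}
g\circ\alpha_x=\alpha_x\circ\Gamma_x,\qquad \eps/4\leq\Gamma_x(t)-t\leq R.
\end{equation}
The task is to show that $h$ is injective.

\subsection{Splicing}

\begin{lemma}\label{l:splice}
If $h(x)=h(y)$, then there is $z\in M$ such that $\alpha_z=\alpha_x$ on
$(-\infty,0]$ and $\alpha_z=\alpha_y$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha$ equal $\alpha_x$ on $(-\infty,0]$ and $\alpha_y$ on $[0,\infty)$.
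It is an integral curve of $X_g$, so $\alpha=H\beta$ for some $\beta\in\Cc_f$.
By Proposition~\ref{p:slow}, it suffices to show that $\beta$ is slow.

Mark on $\alpha$ the parameters $\Gamma_x^j(0)$ for $j\leq0$ and
$\Gamma_y^j(0)$ for $j\geq0$. By \eqref{e:slide}, every $g$-iterate of an arc
between consecutive marks has length in $[\eps/4,R]$. Let $b_{0,j}$, $j\in\Z$,
be the corresponding parameters of $\widehat\beta$. Put $\beta_n=f_*^n\beta$,
and define $b_{n,j}$ for all $n\in\Z$ by $b_{n+1,j}=m_{\beta_n}(b_{n,j})$. By
\eqref{e:m}, the arc of $\widehat{\beta_n}$ over $[b_{n,j},b_{n,j+1}]$ is the
image under $g^n$ of an arc between consecutive marks. Since
$\frac12\leq\kappa\leq2$,
\[
\eps/8\leq b_{n,j+1}-b_{n,j}\leq2R.
\]
On the other hand, $|F_{\beta_n}(b_{n,j})-b_{n+1,j}|\leq\delta\leq\eps/8$. So
the intervals $I_{n,j}=[b_{n,-j},b_{n,j}]$, $j\geq0$, satisfy
\[
F_{\beta_n}(I_{n,j})\subset I_{n+1,j+1},\qquad
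F_{\beta_n}^{-1}(I_{n+1,j})\subset I_{n,j+1}.
\]
It follows that $f^n\circ\beta|_{I_{0,j}}$ is a reparametrized subarc of
$\beta_n|_{I_{n,j+|n|}}$, and so has length at most $4R(j+|n|)$. The intervals
$I_{0,j}$ exhaust $\R$, so $\beta$ is slow.
\end{proof}

\begin{lemma}\label{l:half}
If $\alpha_x$ and $\alpha_y$ agree on a half-line, then $x=y$.
\end{lemma}

\begin{proof}
Suppose that they agree on $(-\infty,T]$; for a half-line $[T,\infty)$ one
argues in the same way with $g^{-1}$. The derivative of $\Gamma_x$ is
$\|Dg\,\dot\alpha_x\|$, so $\Gamma_y-\Gamma_x$ is a constant $P$ on
$(-\infty,T]$. Exchanging $x$ and $y$ if necessary, we have $P\geq0$. By
\eqref{e:slide},
\[
\alpha_x(s)=\alpha_y(s+P)\qquad\text{for }s\leq\Gamma_x(T).
\]
If $P=0$, the two curves agree on $(-\infty,\Gamma_x(T)]$. If $P>0$, their
common restriction to $(-\infty,T]$ is $P$-periodic. Let $Q$ be the length of
the image of one period under $g$. By \eqref{e:slide}, both curves are
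$Q$-periodic on $(-\infty,\Gamma_x(T)]$. As they agree near $-\infty$, they
again agree on all of this half-line.

In either case we may replace $T$ by $T+\eps/4$. Repeating the argument gives
$\alpha_x=\alpha_y$. Since $H$ is injective, $\gamma_x=\gamma_y$, and so $x=y$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:local}}

Suppose that $h(x)=h(y)$ and take $z$ from Lemma~\ref{l:splice}. Then
Lemma~\ref{l:half} gives $x=z=y$. So $h$ is a continuous injection of the
closed connected manifold $M$ into itself. By invariance of domain it is a
homeomorphism.

Let $\psi_t=h\circ\varphi_t\circ h^{-1}$. This is a continuous flow. By
Theorem~\ref{t:cont}\ref{i:tangent}, its generator at $h(x)$ is
$\kappa(\gamma_x)X_g(h(x))$, which is continuous and nowhere zero. Finally,
\eqref{e:conj} says that $g=\psi_{\sigma\circ h^{-1}}$. \qed

\begin{thebibliography}{DFPV}

\bibitem[BFFP]{BFFP} T.~Barthelm\'e, S.~Fenley, S.~Frankel and R.~Potrie,
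\emph{Partially hyperbolic diffeomorphisms homotopic to the identity in
dimension 3, Part I: The dynamically coherent case}, arXiv:1908.06227.

\bibitem[BFP]{BFP} T.~Barthelm\'e, S.~Fenley and R.~Potrie, \emph{Collapsed
Anosov flows and self orbit equivalences}, Comment. Math. Helv. \textbf{98}
(2023); arXiv:2008.06547.

\bibitem[BDV]{BDV} C.~Bonatti, L.~J. D\'iaz and M.~Viana, \emph{Dynamics
beyond uniform hyperbolicity}, Encyclopaedia of Mathematical Sciences 102,
Springer, 2005.

\bibitem[DFPV]{DFPV} L.~J. D\'iaz, T.~Fisher, M.~J. Pacifico and J.~L.
Vieitez, \emph{Entropy-expansiveness for partially hyperbolic
diffeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{32} (2012);
arXiv:1010.0721.

\bibitem[EMP]{EMP} M.~Espitia, S.~Martinchich and R.~Potrie,
\emph{Quasi-isometric center action in dimension 3}, arXiv:2411.10875.

\bibitem[Gou]{Gou} N.~Gourmelon, \emph{Adapted metrics for dominated
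splittings}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1839--1849.

\bibitem[HPS]{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds},
Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem[HZ]{HZ} H.~Hu and Y.~Zhu, \emph{Quasi-stability of partially
hyperbolic diffeomorphisms}, arXiv:1210.4766.

\bibitem[KT]{KT} S.~Kryzhevich and S.~Tikhomirov, \emph{Partial hyperbolicity
and central shadowing}, Discrete Contin. Dyn. Syst. \textbf{33} (2013);
arXiv:1112.4272.

\bibitem[Mar]{Mar} S.~Martinchich, \emph{Global stability of discretized
Anosov flows}, J. Mod. Dyn. \textbf{19} (2023); arXiv:2204.03825.

\end{thebibliography}

\end{document}
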